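\documentclass[leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\ttt}{\mathbb{T}}
\newcommand{\gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\lb}{\mathcal{L}}
\newcommand{\pl}{\mathcal{P}}
\newcommand{\pt}{\mathcal{P}^{\times}}
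\newcommand{\pgn}{\mathcal{P}^{\times}_{g,n}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Special Subvarieties of the Universal Semi-abelian Scheme]
{A Short Proof of the Classification of Special Subvarieties of the Universal Semi-abelian Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gu and Huang proved that the special subvarieties of the universal semi-abelian scheme are the subvarieties of Ribet type over special subvarieties of the Siegel modular variety. We give a short proof, for every dimension, toric rank and polarization type. Both classes are identified with the rational cosets of graded subgroups of a Heisenberg group.

We also show that, at neat level, the Ribet datum can be placed on the normalization of its base, and that it cannot always be placed on the base itself.
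\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

\subsection{Historical Context and Motivation}

This article is concerned with the following problem.

\begin{question}
The universal semi-abelian scheme is a mixed Shimura variety, so group theory singles out its special subvarieties. How can they be described in terms of abelian schemes and the Poincar\'e bundle?
\end{question}

For the universal abelian scheme, the special subvarieties are the torsion translates of abelian subschemes over special bases; see \cite[Proposition 4.6]{Pink05} and \cite[Proposition 1.1]{Gao17}. A toric part brings new examples. Starting from a construction of Jacquinot and Ribet \cite{JR87}, Bertrand \cite{Ber11} found special subvarieties that do not come from subgroup schemes. Bertrand and Edixhoven \cite{BE20} studied these \textbf{Ribet sections} in every dimension, and Bertrand \cite{Ber13} listed all special subvarieties in the case of elliptic curves and toric rank one.

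The general answer is due to Gu and Huang \cite{GH}. They used it to derive the Zilber--Pink conjecture for semi-abelian varieties, and a corrected relative Manin--Mumford conjecture, from the Zilber--Pink conjecture for mixed Shimura varieties. It has since been applied by Dill and Ottolini \cite{DO26}. The proof in \cite{GH}, which is the only one we know of, is developed over five sections. Our purpose is to give a short one.

\subsection{Main Result}

All varieties are over $\CC$. Fix $g,n\geq1$. Let $S_g=\Gamma\backslash\HH_g$ be a fine moduli space of $g$-dimensional abelian varieties with a polarization of any given type and a level structure, and let $\calA_g$ be its universal abelian scheme. Put
\[
  \calB:=\calA_g\times_{S_g}(\calA_g^{\vee})^{[n]},
\]
where $[n]$ denotes the fiber power over $S_g$. Let $\pl^{(i)}$ be the pullback to $\calB$ of the Poincar\'e bundle on the product of $\calA_g$ with the $i$-th dual factor. These $n$ line bundles define a $\gm^n$-torsor
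\[
  \pi:\pgn\longrightarrow\calB .
\]
Regarded over $(\calA_g^\vee)^{[n]}$, it is the \textbf{universal semi-abelian scheme} of toric rank $n$. We abbreviate it to $\pt$ and indicate base change by a subscript. The rigidification of the Poincar\'e bundle gives a section $e$ of $\pt\to S_g$ above the zero section of $\calB$.

We recall the definitions of \cite[\S\S3--4]{GH}. By a \textbf{cover} we mean a finite surjective morphism of irreducible varieties. Let $T\subseteq S_g$ be an irreducible closed subvariety and $S\to T$ a cover.

\begin{definition}\label{def_datum}
A \textbf{Ribet datum} on $S$ consists of an abelian subscheme $\calA'\subseteq\calB_S$, with projections $\alpha,\beta_1,\dots,\beta_n$ to the factors of $\calB_S$, and a subtorus $\ttt\subseteq\gm^n$, such that
\begin{equation}\label{eq_ribet}
  \alpha^\vee\beta_\chi+\beta_\chi^\vee\alpha=0,
  \qquad\text{where }\beta_\chi:=\textstyle\sum_i\chi_i\beta_i,
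\end{equation}
for each character $\chi\in\ZZ^n$ of $\gm^n$ that is trivial on $\ttt$.
\end{definition}

For such a datum there is a unique morphism $r:\calA'\to\pt_S/\ttt$ that lies over $[2]_{\calA'}$ and sends the zero section to $e$ (Lemma~\ref{lem_section}). Its image is the \textbf{Ribet multi-section}, and $R(\calA',\ttt)$ denotes the preimage of $r(\calA')$ in $\pt_S$.

\begin{definition}\label{def_type}
Let $S'\to S$ be a cover, let $N\geq1$, and let $\varpi_N:([N]_{\calB}^*\pt)_{S'}\to\pt_S$ be the natural map. A \textbf{torsion translation} of level $N$ over $S'$ is an automorphism $\tau$ of $([N]_{\calB}^*\pt)_{S'}$ that has finite order, commutes with $\gm^n$, and lies over the translation by a section of $\calB_{S'}$.

Let $(\calA',\ttt)$ be a Ribet datum on $S$, and let $Z$ be an irreducible component of $\varpi_N^{-1}(R(\calA',\ttt))$. The image of $\varpi_N(\tau(Z))$ in $\pgn$ is called a \textbf{subvariety of Ribet type} over $T$.
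\end{definition}

\begin{theorem}[{Gu--Huang \cite[Theorem 1.4]{GH}}]\label{thm_main}
An irreducible closed subvariety $R\subseteq\pgn$ is special if and only if it is of Ribet type over a special subvariety $T$ of $S_g$.

If $R$ is special and $\Gamma$ is neat, for instance of principal level $\geq3$, then its Ribet datum can be chosen on the normalization of $T$.
\end{theorem}

\begin{remark}\label{rem_base}
In \cite{GH} the Ribet datum is placed on $T$, and the proofs treat $T$ as the connected Shimura variety of its Shimura datum. That variety is in general only a cover of $T$, because a special subvariety may cross itself. This is why $S$ appears in our definitions. We prove the ``if'' direction for every cover, including $S=T$. In the ``only if'' direction $S$ is that Shimura variety or, at neat level, the normalization of $T$, which is $T$ itself when $T$ is normal. Example~\ref{ex_node} shows that the theorem becomes false if one insists on $S=T$ for non-normal $T$.
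\end{remark}

\subsection{The Method and Earlier Work}

Each fiber of $\pgn\to S_g$ is the quotient of a Heisenberg group $\exp(V_\RR\oplus U_\CC)$ by a discrete subgroup. Here $V$ is the rational homology of the fiber of $\calB$, $U=\QQ^n$, and the bracket $V\times V\to U$ is the first Chern class of the torsor. We establish the following dictionary.
\[
\begin{array}{lcl}
\text{Ribet datum }(\calA',\ttt)&\longleftrightarrow&\text{graded Lie subalgebra }V'\oplus U',\\[2pt]
R(\calA',\ttt)&\longleftrightarrow&\text{subgroup }\exp(V'_\RR\oplus U'_\CC),\\[2pt]
\text{torsion translation}&\longleftrightarrow&\text{left multiplication by a rational point.}
\end{array}
\]
The first line is read off from the Chern class. The other two hold because a holomorphic map from an abelian variety to an algebraic torus is constant. On the Shimura side, the single identity \eqref{eq_key} shows that the special subvarieties are given by the same cosets. Both directions of the theorem then follow from one comparison, Proposition~\ref{prop_compare}.

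Several of the ideas are not ours. Descriptions of Shimura subdata like Proposition~\ref{prop_normal} are known through Levi decompositions; see \cite[Ch.~2]{Pink90}, \cite{Chen15}, and \cite[Proposition 3.4]{Gao17} for the abelian case. Gu and Huang remark in \cite[Remark 6.6]{GH} that a group-theoretic approach to the ``only if'' direction is possible. They refer to the thesis of Lopuha\"a \cite{Lop14}, which classifies the relevant subgroups and reaches the subvarieties for $g=1$, and to unpublished work of Edixhoven; we rely on their account of these two sources. The reading of \eqref{eq_ribet} as isotropy is Bertrand's \cite{Ber98}, and the analytic description of theta groups is classical \cite[\S24]{Mum}. The three lines of the dictionary have counterparts in \cite[Propositions 5.11 and 5.24, Lemma 5.21]{GH}, and the constancy argument is used there as well.

What we contribute is a direct derivation of the dictionary and of the normal form, which makes the rest of the original argument unnecessary. We need neither the period computation of dual morphisms nor the Hodge tensors and their stabilizers \cite[\S5.2]{GH}. We also do without the classification for abelian schemes, the intersection-theoretic argument, the functional equation for the group, and the two successive translations of \cite[\S6]{GH}. No result of \cite{GH} is used below.

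\subsection{Structure of the Article}

Section~\ref{sec2} recalls the Shimura structure of $\pgn$, lists the standard facts that we quote, and puts special subvarieties in normal form. Sections~\ref{sec3} and~\ref{sec4} prove the dictionary. Section~\ref{sec5} deduces the equivalence in Theorem~\ref{thm_main}. Section~\ref{sec6} is a supplement: it proves the last assertion of the theorem and gives the example announced in Remark~\ref{rem_base}.

\section{Special Subvarieties and the Weight Grading}\label{sec2}

We first say in what sense $\pgn$ is a mixed Shimura variety. We then determine its Shimura subdata by linear algebra.

\subsection{Review of the Uniformization}

Let $L\cong\ZZ^{2g}$ be the lattice carrying the polarization form, and let $G=\mathrm{GSp}(L_\QQ)$, with similitude character $\mu$. Thus $\Gamma$ is a torsion-free congruence subgroup of $\mathrm{Sp}(L)$. Let $P=W\rtimes G$ be the $\QQ$-group of block matrices
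\[
  \begin{pmatrix}\mu(\gamma)1_n&x&*\\0&\gamma&y\\0&0&1\end{pmatrix},
  \qquad\gamma\in G,
\]
acting on $\QQ^n\oplus L_\QQ\oplus\QQ$. Here $G$ is the block diagonal subgroup, and $W$ is given by $\gamma=1$. We have
\[
  \Lie P=\Lie G\oplus V\oplus U,
\]
where $V$ is the $\QQ$-vector space of pairs $v=(x,y)$ and $U=\QQ^n$ is the upper right corner. The subspace $U$ is central in $\Lie W=V\oplus U$, and $[v,v']=xy'-x'y\in U$. Hence, for $v,v'\in V$ and $z,z'\in U$,
\begin{equation}\label{eq_law}
  \exp(v+z)\exp(v'+z')=\exp\bigl(v+v'+z+z'+\tfrac12[v,v']\bigr).
\end{equation}
Let $V_\ZZ\subset V$ and $W(\ZZ)\subset W(\QQ)$ consist of the integral matrices. The corner entry of $\exp(v+z)$ is $z+\frac12xy$. So $W(\ZZ)$ maps onto $V_\ZZ$ with kernel $\exp(\ZZ^n)$, and
\begin{equation}\label{eq_two}
  \exp(2V_\ZZ)\subseteq W(\ZZ).
\end{equation}

We regard the points of $\HH_g$ as homomorphisms $h:\mathbb S\to G_\RR$ from the Deligne torus. Put
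\[
  \WW:=\exp(V_\RR\oplus U_\CC),\qquad
  D:=\WW\cdot\HH_g\subseteq\Hom(\mathbb S_\CC,P_\CC),
\]
the dot denoting conjugation. Then $(P,D)$ is a connected mixed Shimura datum. The map $\WW\times\HH_g\to D$ is a diffeomorphism, and each element of $\WW$ acts holomorphically on $D$. The Shimura structure meant in Theorem~\ref{thm_main} is the identification
\[
  u:D\longrightarrow(W(\ZZ)\rtimes\Gamma)\backslash D=\pgn .
\]
It is constructed in \cite[Propositions 4.5 and 4.6]{BE20} for $n=1$ and principal polarizations. The polarization type plays no part in the construction, and one takes fiber powers for general $n$. Up to sign conventions, which affect nothing below, it has three properties:
\begin{itemize}
  \item the fiber of $\calB$ at $h$ is $\calB_h=V_\ZZ\backslash V_\RR$, with the complex structure defined by $h$, and $\pi$ sends $u(\exp(v+z)\cdot h)$ to the class of $v$;
  \item for $z\in U_\CC$, the element $\exp(z)$ acts on $\pgn$ as $e^{2\pi iz}\in\gm^n$;
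  \item $u(h)$ lies on the section $e$ for every $h\in\HH_g$.
\end{itemize}

Besides this, we quote the following standard facts.

\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=*]
  \item\label{F1} \emph{Shimura varieties} (\cite{Pink90}, \cite[\S\S2, 4]{Pink05}). Congruence quotients of connected mixed Shimura data are algebraic varieties, and morphisms of data induce algebraic maps, which are finite for subdata. The special subvarieties are by definition the images of these finite maps. For a subdatum $(Q,D_Q)$ of $(P,D)$, the group $Q$ is connected and the points of $D_Q$ factor through $Q_\CC$. The \textbf{domain} $D_Q$ is a closed complex submanifold of $D$ and an orbit of $Q(\RR)^+(Q\cap\exp U)(\CC)$. The image of $(Q,D_Q)$ in $(G,\HH_g)$ is a pure subdatum.

  \item\label{F2} \emph{Generic points} (\cite[\S\S1--2]{Moo98}). For a pure subdatum $(G',\HH')$, the points of $\HH'$ outside a countable union of proper analytic subsets have a common Mumford--Tate group. It is contained in $G'$ and defines a subdatum with the same domain $\HH'$.

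  \item\label{F3} \emph{Line bundles} (\cite[\S\S8--9]{Mum}). Let $\lb$ be a line bundle on an abelian variety $B=\Lambda\backslash\Lambda_\RR$, and view $c_1(\lb)$ as an alternating form on $\Lambda$. The homomorphism $\phi_\lb:b\mapsto t_b^*\lb\otimes\lb^{-1}$ from $B$ to $B^\vee=\Hom(\Lambda,\RR/\ZZ)$ is $v\mapsto c_1(\lb)(v,\cdot)$. It is additive in $\lb$, and $\phi_{f^*\lb}=f^\vee\phi_\lb f$ for a homomorphism $f$. The Poincar\'e bundle on $A\times A^\vee$ is symmetric, has $\phi(a,b)=(b,a)$, and has Chern class $xy'-x'y$ up to sign. So $c_1(\pl^{(i)})$ is, up to this sign, the $i$-th coordinate of the bracket on $V_\ZZ$.

  \item\label{F4} \emph{Abelian schemes} (\cite[4.4.3]{Del71}). Over a smooth variety, fiberwise $H_1$ is an equivalence from abelian schemes to torsion-free polarizable variations of $\ZZ$-Hodge structure of type $\{(-1,0),(0,-1)\}$.
\end{enumerate}

\subsection{The Normal Form}

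\begin{definition}
Let $(G',\HH')$ be a subdatum of $(G,\HH_g)$. An \textbf{admissible pair} for it consists of $\QQ$-subspaces $V'\subseteq V$ and $U'\subseteq U$ such that $V'$ is $G'$-stable and $[V',V']\subseteq U'$. We then put $\WW':=\exp(V'_\RR\oplus U'_\CC)$, which is a subgroup of $\WW$.
\end{definition}

\begin{proposition}\label{prop_normal}
The domains of the subdata of $(P,D)$ are exactly the sets $w\WW'\cdot\HH'$, where $w\in W(\QQ)$ and $(V',U')$ is an admissible pair for a pure subdatum $(G',\HH')$.
\end{proposition}

\begin{proof}
Let $(V',U')$ be admissible. As $G$ acts on $U$ by scalars, $G'$ normalizes the $\QQ$-group $W'=\exp(V'\oplus U')$. The pair $(W'\rtimes G',\WW'\cdot\HH')$ is a subdatum. Indeed, the axioms on the reductive quotient are inherited from $(G',\HH')$, and those on the unipotent radical hold because $V'$ and $U'$ are sub-Hodge structures of $V$ and $U$; cf.\ \cite[2.17]{Pink90}. Its conjugate by $w$ has domain $w\WW'\cdot\HH'$.

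For the converse, note that every $h\in\HH_g$ restricts on $\gm\subset\mathbb S$ to the cocharacter $t\mapsto\diag(t^21_n,t1_{2g},1)$. Let $\delta=\diag(2\cdot1_n,1_{2g},0)$ be its derivative. Then $\ad\delta$ acts on $\Lie G$, $V$, $U$ by $0$, $1$, $2$ respectively. Since $[v+z,v+2z]=0$, it follows that
\begin{equation}\label{eq_key}
  \Ad\bigl(\exp(v+z)\bigr)\,\delta=\delta-v-2z
  \qquad(v\in V_\CC,\ z\in U_\CC).
\end{equation}

Let $(Q,D_Q)$ be a subdatum, with image $(G',\HH')$ in $(G,\HH_g)$. The rational element $\delta$ lies in $\Lie G'$, so it lifts to a rational element of $\Lie Q$. By \eqref{eq_key} this lift is $\Ad(w)\delta$ for some $w\in W(\QQ)$. After conjugating $(Q,D_Q)$ by $w^{-1}$, we may assume that $\delta\in\Lie Q$. Then $\Lie Q$ is stable under $\ad\delta$, so it is the sum of its eigenspaces:
\[
  \Lie Q=\Lie G'\oplus V'\oplus U' .
\]
The pair $(V',U')$ is admissible, because $\Lie Q$ is a Lie algebra and $G'$ is connected.

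Now let $\exp(v+z)\cdot h$ be a point of $D_Q$, with $v\in V_\RR$, $z\in U_\CC$ and $h\in\HH'$. It factors through $Q_\CC$, so \eqref{eq_key} gives $\delta-v-2z\in\Lie Q_\CC$. Hence $v\in V'_\RR$ and $z\in U'_\CC$, and therefore $D_Q\subseteq\WW'\cdot\HH'$. Equality holds because $D_Q$ is stable under $\WW'$ and maps onto $\HH'$.
\end{proof}

In particular $\WW'\cdot\HH'$ is a connected complex submanifold of $D$, of dimension $\dim\HH'+\frac12\dim V'+\dim U'$. Its fibers $\WW'\cdot h$ over $\HH'$ are complex submanifolds too.

\section{The Ribet Property and Ribet Sections}\label{sec3}

This section proves the first two lines of the dictionary. Throughout, subtori $\ttt\subseteq\gm^n$ are matched with $\QQ$-subspaces $U'\subseteq U$ by the rule $\ttt=e^{2\pi iU'_\CC}$.

\subsection{The Ribet Property}

For an abelian subscheme $\calA'\subseteq\calB_S$ and $\chi\in\ZZ^n$, let $\lb_\chi$ be the restriction of $\bigotimes_i(\pl^{(i)})^{\otimes\chi_i}$ to $\calA'$. By \ref{F3}, on every fiber we have
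\begin{equation}\label{eq_phi}
  \phi_{\lb_\chi}=\sum_i\chi_i(\alpha^\vee\beta_i+\beta_i^\vee\alpha)
  =\alpha^\vee\beta_\chi+\beta_\chi^\vee\alpha .
\end{equation}

\begin{lemma}\label{lem_isotropy}
Let $A'\subseteq\calB_h$ be an abelian subvariety, and put $V'=H_1(A',\QQ)\subseteq V$. Then $A'$ satisfies \eqref{eq_ribet} for all $\chi$ trivial on $\ttt$ if and only if $[V',V']\subseteq U'$.
\end{lemma}

\begin{proof}
By \eqref{eq_phi} and \ref{F3}, condition \eqref{eq_ribet} says that $c_1(\lb_\chi)=0$, that is, that the linear form $\chi$ kills $[V',V']$. The common kernel in $U$ of the $\chi$ trivial on $\ttt$ is $U'$.
\end{proof}

\subsection{Ribet Sections}

For completeness we recall why the morphism $r$ exists. The argument is the known one; cf.\ \cite{Ber98} and \cite[\S4.2]{GH}.

\begin{lemma}\label{lem_section}
For a Ribet datum $(\calA',\ttt)$ on $S$, there is a unique morphism $r:\calA'\to\pt_S/\ttt$ over $[2]_{\calA'}$ with $r(0)=e$. The subvariety $R(\calA',\ttt)$ is closed and irreducible of dimension $\dim\calA'+\dim\ttt$, and its formation commutes with passing to a cover of $S$.
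\end{lemma}

\begin{proof}
Let $\chi$ be trivial on $\ttt$. By \eqref{eq_phi}, the rigidified bundle $\lb_\chi$ is a section $\sigma$ of the dual of $\calA'$. It is symmetric, so $\sigma=[-1]^*\sigma=-\sigma$, and hence $[2]^*\sigma=2\sigma=0$. Thus $[2]^*\lb_\chi$ has a unique trivialization extending its rigidification. As $\chi$ runs through a basis of the characters of $\gm^n/\ttt$, these trivializations amount to the morphism $r$. The remaining assertions hold because $r$ is finite and compatible with base change, and $R(\calA',\ttt)$ is a $\ttt$-torsor over $r(\calA')$.
\end{proof}

From now on $T\subseteq S_g$ is special, with subdatum $(G',\HH')$. By \ref{F2} we may take $G'$ to be the generic Mumford--Tate group; an admissible pair remains admissible when $G'$ is shrunk in this way.

A \textbf{chart} of a cover $S\to T$ is an open ball $\Delta\subseteq\HH'$ together with a holomorphic open embedding $\Delta\to S$ over $T$. Charts exist, since $\HH'\to T$ and $S\to T$ are both local isomorphisms above a dense Zariski open subset of $T$. Over a chart, $\pt_S$ is $W(\ZZ)\backslash(\WW\cdot\Delta)$, and the fibers of an abelian subscheme $\calA'\subseteq\calB_S$ have constant rational homology $V'\subseteq V$.

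\begin{proposition}\label{prop_ribet}
Let $(\calA',\ttt)$ be a Ribet datum on $S$, and let $\Delta$ be a chart. The resulting pair $(V',U')$ is admissible, and the part of $R(\calA',\ttt)$ above $\Delta$ is the image of $\WW'\cdot\Delta$.
\end{proposition}

\begin{proof}
The subspace $V'$ is a sub-Hodge structure at every point of $\Delta$. One of these points has Mumford--Tate group $G'$, so $V'$ is $G'$-stable. By Lemma~\ref{lem_isotropy} the pair is admissible.

Fix $h\in\Delta$. The projection $\exp(U'_\CC)\backslash(\WW'\cdot h)\to V'_\RR$ is a holomorphic bijection of complex manifolds, so its inverse is holomorphic. Therefore the map
\[
  \rho:V'_\RR\longrightarrow\pt_h/\ttt,\qquad
  v\longmapsto u(\exp(2v)\cdot h)\bmod\ttt,
\]
is holomorphic. Let $\lambda\in V'\cap V_\ZZ$. By \eqref{eq_law} we have $\exp(2\lambda+2v)\equiv\exp(2\lambda)\exp(2v)$ modulo $\exp(U'_\CC)$, and $\exp(2\lambda)\in W(\ZZ)$ by \eqref{eq_two}. So $\rho$ descends to $\calA'_h$.

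Both $\rho$ and $r_h$ lie over $[2]$. Their ratio is a holomorphic map from the compact connected manifold $\calA'_h$ to the torus $\gm^n/\ttt$, so it is constant. Both send $0$ to $e$, whence $\rho=r_h$. The preimage in $\pt_h$ of the image of $\rho$ is $u(\WW'\cdot h)$, as required.
\end{proof}

\section{Torsion Translations}\label{sec4}

We turn to the third line of the dictionary. For $N\geq1$ put
\[
  W_N:=\{\exp(v+z)\in W(\ZZ)\ :\ v\in NV_\ZZ\}.
\]
In each fiber over $\HH_g$, the quotient $W_N\backslash D$ is a $\gm^n$-torsor over $NV_\ZZ\backslash V_\RR$. It is the pullback of $W(\ZZ)\backslash D$ along the projection $NV_\ZZ\backslash V_\RR\to V_\ZZ\backslash V_\RR$, and division by $N$ on the source turns this projection into $[N]_\calB$. So over $\HH_g$ we have
\[
  [N]_\calB^*\pt=W_N\backslash D,
\]
and $\varpi_N$ is the natural map to $W(\ZZ)\backslash D$.

Let $w=\exp(v+z)\in\WW$. By \eqref{eq_law}, conjugation by $w$ multiplies $\exp(v'+z')$ by $\exp([v,v'])$. Thus $w$ normalizes $W_N$ as soon as
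\begin{equation}\label{eq_normalize}
  [v,NV_\ZZ]\subseteq\ZZ^n .
\end{equation}
In that case $w$ acts on $W_N\backslash D$ by left multiplication. The action is holomorphic, commutes with $\gm^n$, and lies over the translation by $v$ of $NV_\ZZ\backslash V_\RR$.

\begin{proposition}\label{prop_translation}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
  \item Over a chart $\Delta$, every torsion translation $\tau$ is left multiplication by some $w\in W(\QQ)$.
  \item For every $w\in W(\QQ)$ there are $N\geq1$ and a congruence subgroup $\Gamma_1\subseteq\Gamma$ such that left multiplication by $w$ descends to a torsion translation of level $N$ over $\Gamma_1\backslash\HH_g$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\tau$ have level $N$ and order $m$. It lies over the translation by a torsion section, which on $\Delta$ is given by a constant rational vector $v\in V$. In each fiber this translation preserves the isomorphism classes of the bundles $[N]^*\pl^{(i)}$. Their Chern classes are the coordinates of the bracket on $NV_\ZZ$, so \ref{F3} gives \eqref{eq_normalize}.

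Now $\tau$ and $\exp(v)$ lie over the same translation. They therefore differ by a holomorphic map from the base of the torsor to $\gm^n$, and this map is constant on the compact fibers. Thus $\tau$ acts above $h\in\Delta$ as $\exp(v+z(h))$, for a holomorphic map $z:\Delta\to U_\CC$. From $\tau^m=1$ we get $\exp(mv+mz(h))\in W_N$. So $z$ takes rational values, and hence is constant.

(2) Write $w=\exp(v+z)$ and choose $N$ with $Nv\in V_\ZZ$, so that \eqref{eq_normalize} holds. Let $\Gamma_1$ consist of the $\gamma\in\Gamma$ congruent to $1$ modulo $2N^2$. For such $\gamma$ the vector $\lambda=v-\gamma v$ lies in $2NV_\ZZ$, and \eqref{eq_law} and \eqref{eq_two} give
\[
  w\gamma w^{-1}\gamma^{-1}=\exp(\lambda)\exp\bigl(\tfrac12[v,\lambda]\bigr)\in W_N .
\]
So $w$ normalizes the congruence subgroup $W_N\rtimes\Gamma_1$. By \ref{F1} it induces an algebraic automorphism of $(W_N\rtimes\Gamma_1)\backslash D$. This finite \'etale cover of $\pgn$ is the base change of $[N]_\calB^*\pt$ to $\Gamma_1\backslash\HH_g$. The automorphism has finite order, because $w^m=\exp(mv+mz)$ lies in $W_N$ for sufficiently divisible $m$.
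\end{proof}

\section{The Classification}\label{sec5}

We now prove the equivalence in Theorem~\ref{thm_main}. One comparison serves for both directions.

\subsection{Subvarieties of Ribet Type Are Special}\label{subsec_if}

Let $(\calA',\ttt)$, $S'$, $N$ and $\tau$ be as in Definition~\ref{def_type}, with $T$ special. By Lemma~\ref{lem_section} we may pull the datum back to $S'$ without changing the resulting subvarieties of $\pgn$. So assume that $S'=S$; then $\varpi_N$ is finite \'etale.

Fix a chart $\Delta$. Let $(V',U')$ and $w$ be given by Propositions~\ref{prop_ribet} and~\ref{prop_translation}(1). For $a\in W(\ZZ)$, let $Y_a$ be the image of $a\WW'\cdot\Delta$ in $([N]_\calB^*\pt)_S$.

\begin{proposition}\label{prop_compare}
Each $Y_a$ lies in an irreducible component of $\varpi_N^{-1}(R(\calA',\ttt))$, and each component $Z$ contains some $Y_a$. If $Y_a\subseteq Z$, then the subvariety of Ribet type defined by $Z$ is
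\[
  R=u(wa\WW'\cdot\HH').
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop_ribet}, the part of $\varpi_N^{-1}(R(\calA',\ttt))$ above $\Delta$ is the union of the $Y_a$. Each $Y_a$ is a holomorphic image of a connected manifold, so it lies in one irreducible component. As $\varpi_N$ is finite \'etale, every component $Z$ maps onto $R(\calA',\ttt)$. The part of $Z$ above $\Delta$ is therefore a nonempty open subset of $Z$, and it has a point lying on no other component. Any $Y_a$ through that point is contained in $Z$.

If $Y_a\subseteq Z$, then $R$ contains $u(wa\WW'\cdot\Delta)$. By the identity theorem it contains $u(wa\WW'\cdot\HH')$. By Proposition~\ref{prop_normal} the latter is a special subvariety, and its dimension is
\[
  \dim T+\tfrac12\dim V'+\dim U'=\dim\calA'+\dim\ttt=\dim R .
\]
Since $R$ is irreducible, the two are equal.
\end{proof}

Together with Proposition~\ref{prop_normal}, this proves the ``if'' direction.

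\subsection{Special Subvarieties Are of Ribet Type}\label{subsec_onlyif}

Let $R$ be special. Write $R=u(w\WW'\cdot\HH')$ as in Proposition~\ref{prop_normal}, and let $T$ be the image of $\HH'$ in $S_g$.

\smallskip
\noindent\textit{Step 1: the Ribet datum.}
Let $\Gamma'$ be the stabilizer of $\HH'$ in $\Gamma\cap G'(\QQ)$. The Shimura variety $S=\Gamma'\backslash\HH'$ is smooth, and it is a cover of $T$ by \ref{F1}. Since $V'$ is $G'$-stable, $V'\cap V_\ZZ$ defines a saturated subvariation of Hodge structure of the homology of $\calB_S$. By \ref{F4} it comes from an abelian subscheme $\calA'\subseteq\calB_S$. Put $\ttt=e^{2\pi iU'_\CC}$. Lemma~\ref{lem_isotropy}, applied in every fiber, shows that $(\calA',\ttt)$ is a Ribet datum.

\smallskip
\noindent\textit{Step 2: the translation.}
Apply Proposition~\ref{prop_translation}(2) to $w$, and pull the resulting torsion translation back to $S'=(\Gamma'\cap\Gamma_1)\backslash\HH'$. A small ball in $\HH'$ is a chart of $S'$. On this chart the datum gives back $(V',U')$, and the translation is left multiplication by $w$. Take for $Z$ a component containing $Y_1$. By Proposition~\ref{prop_compare}, the subvariety of Ribet type so obtained is $u(w\WW'\cdot\HH')=R$. This proves the ``only if'' direction.\qed

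\section{The Base of a Ribet Datum}\label{sec6}

It remains to see how far the cover $S$ can be reduced. Recall that $\Gamma$ is \textbf{neat} if the eigenvalues of each of its elements generate a torsion-free subgroup of $\CC^\times$.

\begin{proposition}\label{prop_normalization}
If $\Gamma$ is neat, then in Subsection~\ref{subsec_onlyif} one may take $S$ to be the normalization of $T$.
\end{proposition}

\begin{proof}
Let $\Gamma''$ be the stabilizer of $\HH'$ in the whole of $\Gamma$. The manifold $\Gamma''\backslash\HH'$ is finite over $T$. It has degree one over $T$, because $\HH'\cap\gamma\HH'$ is a proper analytic subset of $\HH'$ for each of the countably many $\gamma\in\Gamma\smallsetminus\Gamma''$. So it is the normalization. The argument of Subsection~\ref{subsec_onlyif} applies with $\Gamma''$ in place of $\Gamma'$ once we know that $\Gamma''$ preserves $V'$.

The polarization of $L$ induces a $\Gamma$-invariant form on $V$, which is a polarization at every $h$. Let $\mathcal E$ be the ring of endomorphisms of $V_\ZZ$ commuting with all $h\in\HH'$. The group $\Gamma''$ acts on the lattice $\mathcal E$ by conjugation and preserves the positive definite Rosati form $\operatorname{tr}(ff^*)$. It therefore acts through a finite group. By neatness, no element of $\Gamma$ has a root of unity other than $1$ as an eigenvalue on $\End(V)$, so the action is trivial. The orthogonal projector onto $V'$ lies in $\mathcal E\otimes\QQ$. It thus commutes with $\Gamma''$, and $\Gamma''$ preserves $V'$.
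\end{proof}

This completes the proof of Theorem~\ref{thm_main}. The normalization cannot be dispensed with.

\begin{example}\label{ex_node}
Take $g=2$, a principal polarization, and principal level $\ell\geq3$. Put $d=1+\ell^2$. Let $Y$ be the modular curve that parametrizes cyclic isogenies $f:E\to E'$ of degree $d$ together with a symplectic level $\ell$ structure on $E$. It is irreducible, since $d$ is prime to $\ell$. As $d\equiv1\pmod\ell$, the isogeny $f$ carries the level structure to a symplectic one on $E'$. The surfaces $E\times E'$ then define a finite map from $Y$ onto a special curve $T\subset S_2$.

The graphs of the isogenies $f$ form an abelian subscheme $\calA'\subseteq(\calA_2)_Y\times\{0\}\subseteq\calB_Y$, and $(\calA',\gm^n)$ is a Ribet datum on $Y$. By Theorem~\ref{thm_main}, the image $R$ of $R(\calA',\gm^n)$ in $\pt_{2,n}$ is special.

Now let $E=\CC/\ZZ[i]$. The endomorphisms $1+\ell i$ and $1-\ell i$ are cyclic of degree $d$, and both are the identity on $E[\ell]$. So, for a fixed level structure, they give two points of $Y$ above the same point $s\in T$. The curve $\pi(R)_s$ contains both of their graphs, which are distinct elliptic subgroups of $E\times E$. If $R$ came from a Ribet datum $(\calA'',\ttt'')$ on $T$ itself, then $\pi(R)_s$ would be a finite union of translates of the single abelian variety $\calA''_s$. This is impossible.
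\end{example}

\end{document}
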